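\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}
\newcommand{\cc}{\mathcal}
\newcommand{\ff}{\mathsf}
\newcommand{\Cat}{\cc{C}at}
\newcommand{\Hom}{\cc{H}om}
\newcommand{\Pro}{2\hbox{-}\cc{P}ro(\cc{C})}
\newcommand{\Lim}[1]{\underset{#1}{\underleftarrow{\ff{Lim}}}\;}

\begin{document}

\title{A short proof of the universal property of 2-pro-objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Descotte and Dubuc associate to a 2-category $\cc{C}$ a 2-category $\Pro$, and prove that it is the free completion of $\cc{C}$ under small 2-cofiltered pseudolimits: these pseudolimits exist in $\Pro$, and for every $\cc{E}$ which has them, restriction is a 2-equivalence $\Hom(\Pro,\cc{E})_+\simeq\Hom(\cc{C},\cc{E})$. We give a short proof of both statements, with all universal properties holding up to isomorphism, as in the original. A 2-filtered pseudocolimit of categories can be recognized by three elementary conditions. These conditions pass from two successive pseudocones to their composite, and they also show that the index 2-category of the composite is 2-filtered.
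\end{abstract}

\maketitle

{\bf Introduction.} The 2-pro-objects of a 2-category $\cc{C}$, introduced by Descotte and Dubuc in \cite{DD}, correspond to the small 2-filtered pseudocolimits of representable 2-functors $\cc{C}\to\Cat$. The main result of \cite{DD} says that they form the free completion of $\cc{C}$ under small 2-cofiltered pseudolimits. Its difficult part is that a 2-filtered pseudocolimit of such pseudocolimits is isomorphic to a single one. The proof in \cite[2.2, 2.3]{DD}, which is also the route taken in \cite{D}, adapts a construction of Artin and Mazur \cite{AM}. It develops a calculus of representatives for arrows and 2-cells, builds an index 2-category $\cc{K}_{\ff{X}}$ out of them, and verifies the universal property by assembling pseudocones from representatives and checking coherence and independence of the choices.

The proof given here needs none of these steps. For ordinary pro-objects, Grothendieck \cite{G} indexes a functor by its category of elements. As observed in \cite{DD}, this fails in dimension 2. It can be repaired by keeping only some of the elements. The objects in the values of an iterated pseudocolimit $\ff{P}$ are freely generated by one element for each pair of indices, and we take as index 2-category the full sub-2-category of the pseudoslice over $\ff{P}$ on these generators. It comes with a tautological pseudocone, so there is no coherence to verify. We show that this pseudocone is a pseudocolimit by checking three conditions on objects and arrows, and two of the three filteredness axioms follow from the same conditions.

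Section 1 fixes terminology and establishes the three conditions (Proposition \ref{criterion}). Apart from the Yoneda lemma, its only input is the construction of 2-filtered pseudocolimits of categories by Dubuc and Street \cite{DS}, on which \cite{DD} also rests. That the conditions are necessary is essentially in \cite{DS}; the point here is to use them as a sufficient criterion.

Section 2 proves the existence of pseudolimits (Theorem \ref{closure}) and the universal property (Theorem \ref{universal}). The latter is obtained for all target 2-categories at once, by the argument Kelly uses for free cocompletions \cite[Theorem 5.35]{K}. We also recover the explicit formula for the pseudolimit in terms of $\cc{K}_{\ff{X}}$ (Proposition \ref{explicit}), although neither theorem depends on it. No result of \cite{DD} is used.

The closest later work is the theory of flat pseudofunctors of Descotte, Dubuc and Szyld \cite{DDS2} and its development by Di Liberti and Osmond \cite{DO}, who use the pseudoslice to write an object as a 2-filtered bicolimit. Those results hold up to equivalence, whereas the theorem of \cite{DD} requires isomorphisms. The idea that freeness on objects is what controls this difference comes from the characterization of pie weights by Power and Robinson \cite{PR}; see also \cite{BG}. The device of advancing first the outer index and then the inner one is that of \cite{AM} and \cite{DD}.

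\vspace{1ex}

{\bf Notation.} Juxtaposition is horizontal composition, and it binds more tightly than vertical composition $\circ$. The dual $\cc{B}^{op}$ has the arrows reversed and the 2-cells unchanged. We write $\Cat$ for the 2-category of small categories, and $\Hom(\cc{B},\cc{D})$ for that of 2-functors, 2-natural transformations and modifications. As in \cite[Section 2]{DD}, 2-categories are locally small, with the exception of those formed with $\Hom$.

\section{Preliminaries on 2-categories}

Throughout, $\cc{C}$ is a fixed 2-category and $\cc{A}=\Hom(\cc{C},\Cat)$.

\subsection{Basic theory}

We use two forms of the enriched Yoneda lemma \cite[1.9, 1.10, 2.4]{K}.

\begin{para}{\bf Representables.}\label{yoneda}
Put $\ff{yC}=\cc{C}(\ff{C},-)$. Evaluation at the identity is an isomorphism of categories $\cc{A}(\ff{yC},\ff{P})\cong\ff{PC}$, 2-natural in $\ff{C}$ and $\ff{P}$. In particular $\ff{y}:\cc{C}^{op}\to\cc{A}$ is 2-fully-faithful. We call the objects $\ff{yC}$ \emph{representable}.
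\end{para}

\begin{para}{\bf Parameters.}\label{parameters}
Let $\ff{H}:\cc{E}^{op}\times\cc{B}\to\Cat$ be a 2-functor, and suppose given for each $\ff{B}$ an isomorphism $\cc{E}(-,\ff{TB})\cong\ff{H}(-,\ff{B})$. Then $\ff{T}$ extends uniquely to a 2-functor making these isomorphisms 2-natural in $\ff{B}$. Moreover, functors $\cc{E}(\ff{E},\ff{TB})\to\cc{E}(\ff{E},\ff{T}'\ff{B})$ which are 2-natural in $\ff{E}$ and $\ff{B}$ come from a unique 2-natural transformation $\ff{T}\to\ff{T}'$.
\end{para}

\subsection{Pseudolimits and pseudocolimits}

\begin{definition}\label{pseudocone}
A \emph{pseudocone} $\mu$ for a 2-functor $\ff{F}:\cc{I}\to\cc{B}$, with vertex $\ff{P}$, is given by arrows $\mu_i:\ff{F}_i\to\ff{P}$ and invertible 2-cells $\mu_u:\mu_i\Rightarrow\mu_j\ff{F}_u$, for $u:i\to j$, such that
$$
\mu_{id}=id,\qquad \mu_{vu}=\mu_v\ff{F}_u\circ\mu_u,\qquad
\mu_{u'}=\mu_j\ff{F}_\alpha\circ\mu_u\quad\text{for }\alpha:u\Rightarrow u'.
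$$
A morphism $\mu\to\nu$ of pseudocones with the same vertex is a family $\rho_i:\mu_i\Rightarrow\nu_i$ with $\nu_u\circ\rho_i=\rho_j\ff{F}_u\circ\mu_u$. We call $\mu$ a \emph{pseudocolimit} if, for every $\ff{Q}$, composition with $\mu$ is an isomorphism from $\cc{B}(\ff{P},\ff{Q})$ to the category of pseudocones with vertex $\ff{Q}$. A \emph{pseudolimit} in $\cc{B}$ is a pseudocolimit in $\cc{B}^{op}$.
\end{definition}

Equivalently, $\mu$ is a pseudocolimit if each $\cc{B}(-,\ff{Q})$ sends it to a pseudolimit of categories. A 2-functor \emph{preserves} a pseudolimit if it sends it to a pseudolimit.

\begin{para}{\bf Pointwise computation.}\label{pointwise}
Let $\ff{F}:\cc{I}\to\cc{A}$ with $\cc{I}$ small, and for each $\ff{C}$ take a pseudocolimit $\ff{PC}$ of the categories $\ff{F}_i\ff{C}$. The universal properties make $\ff{P}$ a 2-functor and the given pseudocones a pseudocone in $\cc{A}$. A pseudocone in $\cc{A}$ with vertex $\ff{Q}$ is a 2-natural family of pseudocones with vertices $\ff{QC}$. By uniqueness of factorizations, this is the same as a 2-natural family of functors $\ff{PC}\to\ff{QC}$, and likewise for morphisms. Thus pseudocolimits in $\cc{A}$ are computed pointwise.
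\end{para}

\begin{definition}[Kennison \cite{Ke}]
A non-empty 2-category is \emph{2-filtered} if:
\begin{itemize}
\item[F0.] Any two objects admit arrows to a common object.
\item[F1.] For parallel arrows $u,v$ there are an arrow $w$ and an invertible 2-cell $wu\Rightarrow wv$.
\item[F2.] For parallel 2-cells $\alpha,\beta$ there is an arrow $w$ with $w\alpha=w\beta$.
\end{itemize}
A pseudolimit of a 2-functor on $\cc{I}^{op}$, with $\cc{I}$ 2-filtered, is called \emph{2-cofiltered}.
\end{definition}

Non-emptiness is not listed in \cite{DD}. All that follows remains valid if it is omitted throughout.

\begin{theorem}[Dubuc--Street {\cite[1.5, 1.13, 1.19]{DS}}; see also {\cite[\S 2]{DDS1}}]\label{DS}
Let $\cc{I}$ be small and 2-filtered. A 2-functor $\ff{F}:\cc{I}\to\Cat$ has a pseudocolimit $\lambda$ whose vertex $\ff{M}$ is as follows.

The objects are the pairs $(\ff{a},i)$ with $\ff{a}\in\ff{F}_i$. The arrows $(\ff{a},i)\to(\ff{b},j)$ are the classes $[u,\theta,v]$ of triples $u:i\to k$, $v:j\to k$, $\theta:\ff{F}_u\ff{a}\to\ff{F}_v\ff{b}$. One has $[u_1,\theta_1,v_1]=[u_2,\theta_2,v_2]$ if and only if there are arrows $w_1,w_2$ and invertible 2-cells $\beta:w_1u_1\Rightarrow w_2u_2$, $\alpha:w_1v_1\Rightarrow w_2v_2$ with
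$$
\ff{F}_{w_2}\theta_2\circ\ff{F}_\beta\ff{a}=\ff{F}_\alpha\ff{b}\circ\ff{F}_{w_1}\theta_1 .
$$
Composition satisfies $[v,\theta',w]\circ[u,\theta,v]=[u,\theta'\circ\theta,w]$, and
$$
\lambda_i\ff{a}=(\ff{a},i),\qquad\lambda_i\theta=[id,\theta,id],\qquad\lambda_u\ff{a}=[u,id,id].
$$
\end{theorem}

\subsection{A criterion for 2-filtered pseudocolimits}

Let $\mu$ be a pseudocone with vertex $\ff{P}$ for a 2-functor $\ff{F}:\cc{I}\to\cc{A}$, where $\cc{I}$ is not yet assumed 2-filtered. Given $\ff{a},\ff{b}:\ff{S}\to\ff{F}_i$ and $u:i\to k$, the \emph{transport} of a 2-cell $\xi:\mu_i\ff{a}\Rightarrow\mu_i\ff{b}$ along $u$ is
$$
\xi^u=\mu_u\ff{b}\circ\xi\circ(\mu_u\ff{a})^{-1}:\ \mu_k\ff{F}_u\ff{a}\Rightarrow\mu_k\ff{F}_u\ff{b}.
$$
Transport is injective and preserves identities and vertical composites. The pseudocone equations and the interchange law give
\begin{equation}\label{transport}
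(\xi^u)^v=\xi^{vu},\qquad(\mu_i\theta)^u=\mu_k\ff{F}_u\theta\quad\text{for }\theta:\ff{a}\Rightarrow\ff{b}.
\end{equation}

\begin{definition}
The pseudocone $\mu$ is \emph{exhaustive} if the following hold for every representable $\ff{S}$.
\begin{itemize}
\item[E0.] Each arrow $\ff{S}\to\ff{P}$ equals $\mu_i\ff{a}$ for exactly one pair $(i,\ \ff{a}:\ff{S}\to\ff{F}_i)$.
\item[E1.] Given $\ff{a},\ff{b}:\ff{S}\to\ff{F}_i$ and $\xi:\mu_i\ff{a}\Rightarrow\mu_i\ff{b}$, there are $u:i\to k$ and $\theta:\ff{F}_u\ff{a}\Rightarrow\ff{F}_u\ff{b}$ with $\xi^u=\mu_k\theta$.
\item[E2.] Given $\ff{a},\ff{b}:\ff{S}\to\ff{F}_i$ and $\theta,\theta':\ff{a}\Rightarrow\ff{b}$ with $\mu_i\theta=\mu_i\theta'$, there is $u:i\to k$ with $\ff{F}_u\theta=\ff{F}_u\theta'$.
\end{itemize}
\end{definition}

By \eqref{transport}, the conclusion of E1 persists when $(u,\theta)$ is replaced by $(vu,\ff{F}_v\theta)$, and that of E2 when $u$ is replaced by $vu$. Hence one arrow $u$ can be found for finitely many instances at the same index, by treating them in turn.

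\begin{lemma}\label{invertible}
If $\mu$ is exhaustive and the 2-cell $\xi$ in {\rm E1} is invertible, then $\theta$ can be chosen invertible.
\end{lemma}

\begin{proof}
By E1 there is $u:i\to k$ with $\xi^u=\mu_k\theta$ and $(\xi^{-1})^u=\mu_k\theta'$. Then $\mu_k$ sends $\theta'\circ\theta$ and $\theta\circ\theta'$ to identities, so by E2 some $\ff{F}_v$ does too. Take $(vu,\ff{F}_v\theta)$.
\end{proof}

\begin{proposition}\label{criterion}
If $\cc{I}$ is small and 2-filtered, then $\mu$ is a pseudocolimit if and only if it is exhaustive.
\end{proposition}

\begin{proof}
By \ref{yoneda}, the conditions for $\ff{S}=\ff{yC}$ concern the objects and arrows of the categories $\ff{F}_i\ff{C}$ and $\ff{PC}$. By \ref{pointwise} we may therefore suppose that $\ff{F}_i$ and $\ff{P}$ are categories, that $\ff{a},\ff{b}$ are objects, and that $\xi,\theta$ are arrows.

\emph{The pseudocolimit $\lambda$ of \ref{DS} is exhaustive.} E0 is the description of the objects of $\ff{M}$. For E1, write $\xi=[u,\theta,v]$ with $u,v$ parallel. F1 gives an invertible $\beta:wu\Rightarrow wv$, and then $\xi=[wv,\ \ff{F}_w\theta\circ(\ff{F}_\beta\ff{a})^{-1},\ wv]$. So we may assume $u=v:i\to k$. In that case $\lambda_u\ff{b}\circ\xi=[u,\theta,id]=\lambda_k\theta\circ\lambda_u\ff{a}$, that is, $\xi^u=\lambda_k\theta$.

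For E2, an equality $\lambda_i\theta=\lambda_i\theta'$ provides invertible $\alpha,\beta:w_1\Rightarrow w_2$ with
$$
\ff{F}_{w_2}\theta'\circ\ff{F}_\beta\ff{a}=\ff{F}_\alpha\ff{b}\circ\ff{F}_{w_1}\theta=\ff{F}_{w_2}\theta\circ\ff{F}_\alpha\ff{a},
$$
the second equality by naturality. By F2 we may assume $\alpha=\beta$, and cancelling gives $\ff{F}_{w_2}\theta'=\ff{F}_{w_2}\theta$.

\emph{An exhaustive $\mu$ is isomorphic to $\lambda$.} Let $\ff{h}:\ff{M}\to\ff{P}$ be the functor with $\ff{h}\lambda=\mu$. It commutes with transport, and it is bijective on objects by E0. By F0, any two objects of $\ff{M}$ are isomorphic to objects $\lambda_i\ff{a}$, $\lambda_i\ff{b}$ with the same $i$, so it suffices to test fullness and faithfulness on such pairs.

Given $\xi:\mu_i\ff{a}\to\mu_i\ff{b}$, E1 for $\mu$ gives $\xi^u=\mu_k\theta$, so $\xi$ is the image of $(\lambda_u\ff{b})^{-1}\circ\lambda_k\theta\circ\lambda_u\ff{a}$. Given $\xi,\zeta:\lambda_i\ff{a}\to\lambda_i\ff{b}$ with $\ff{h}\xi=\ff{h}\zeta$, E1 for $\lambda$ gives $\xi^u=\lambda_k\theta$ and $\zeta^u=\lambda_k\theta'$. Then $\mu_k\theta=\mu_k\theta'$, and E2 for $\mu$ gives $v$ with $\ff{F}_v\theta=\ff{F}_v\theta'$. Hence $\xi^{vu}=\zeta^{vu}$ and $\xi=\zeta$. Thus $\ff{h}$ is an isomorphism of categories.
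\end{proof}

\section{2-Pro-objects}

\subsection{The 2-category of 2-pro-objects}

\begin{definition}[{\cite[2.1.1]{DD}}]
A \emph{2-pro-object} of $\cc{C}$ is a 2-functor $\ff{X}:\cc{I}^{op}\to\cc{C}$ with $\cc{I}$ small and 2-filtered. Let $\ff{LX}$ be the pseudocolimit of $\ff{yX}:\cc{I}\to\cc{A}$. The 2-category $\Pro$ has the 2-pro-objects as objects, and
$$
\Pro(\ff{X},\ff{Y})=\cc{A}(\ff{LY},\ff{LX}),
$$
with the compositions of $\cc{A}^{op}$.
\end{definition}

Thus $\ff{L}:\Pro^{op}\to\cc{A}$ is 2-fully-faithful. The diagrams indexed by the terminal 2-category give a 2-functor $c:\cc{C}\to\Pro$, and we may take $\ff{L}c=\ff{y}$.

\begin{remark}\label{reflect}
Since $\ff{L}$ is 2-fully-faithful, a pseudocone in $\Pro$ is a pseudolimit as soon as its image under $\ff{L}$ is a pseudocolimit. In particular each 2-pro-object $\ff{X}$ is the pseudolimit of the diagram $c\ff{X}$.
\end{remark}

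\subsection{A lemma to recognize 2-pro-objects}

\begin{definition}\label{slice}
Let $\mu_k:\ff{R}_k\to\ff{P}$ be a small family of arrows of $\cc{A}$ with representable domains $\ff{R}_k=\ff{yZ}_k$. Its \emph{pseudoslice} $\cc{K}$ is the following small 2-category.
\begin{itemize}
\item The objects are the indices $k$.
\item An arrow $k\to k'$ is a pair $(\ff{r},\varphi)$, with $\ff{r}:\ff{R}_k\to\ff{R}_{k'}$ and $\varphi:\mu_k\Rightarrow\mu_{k'}\ff{r}$ invertible.
\item A 2-cell $(\ff{r},\varphi)\Rightarrow(\ff{s},\psi)$ is a 2-cell $\theta:\ff{r}\Rightarrow\ff{s}$ with $\mu_{k'}\theta\circ\varphi=\psi$.
\end{itemize}
Arrows compose by $(\ff{r}',\varphi')(\ff{r},\varphi)=(\ff{r}'\ff{r},\ \varphi'\ff{r}\circ\varphi)$, and 2-cells compose as in $\cc{A}$.
\end{definition}

Setting $\ff{R}_{(\ff{r},\varphi)}=\ff{r}$ and $\ff{R}_\theta=\theta$ defines a 2-functor $\ff{R}:\cc{K}\to\cc{A}$. By \ref{yoneda} it is $\ff{yZ}$ for a 2-functor $\ff{Z}:\cc{K}^{op}\to\cc{C}$. Setting $\mu_{(\ff{r},\varphi)}=\varphi$ makes $\mu$ a pseudocone for $\ff{R}$: the three equations of \ref{pseudocone} are the definitions of the identities, the composition and the 2-cells of $\cc{K}$.

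\begin{lemma}\label{recognize}
Suppose that $\cc{K}$ is non-empty and satisfies {\rm F0}, and that $\mu$ is exhaustive. Then $\ff{Z}$ is a 2-pro-object and $\ff{LZ}\cong\ff{P}$.
\end{lemma}

\begin{proof}
By \ref{criterion} it suffices to prove F1 and F2. Let $(\ff{r},\varphi),(\ff{s},\psi):k\to k'$. As $\ff{R}_k$ is representable, we can use E1 and E2 with $\ff{S}=\ff{R}_k$.

F1. Lemma \ref{invertible}, applied to $\psi\circ\varphi^{-1}:\mu_{k'}\ff{r}\Rightarrow\mu_{k'}\ff{s}$, gives an arrow $w=(\ff{t},\chi):k'\to k''$ and an invertible $\theta:\ff{tr}\Rightarrow\ff{ts}$ with $(\psi\circ\varphi^{-1})^w=\mu_{k''}\theta$. This equation reads
$$
\mu_{k''}\theta\circ(\chi\ff{r}\circ\varphi)=\chi\ff{s}\circ\psi,
$$
so $\theta$ is an invertible 2-cell $w(\ff{r},\varphi)\Rightarrow w(\ff{s},\psi)$ of $\cc{K}$.

F2. Any two 2-cells $\theta,\theta':(\ff{r},\varphi)\Rightarrow(\ff{s},\psi)$ satisfy $\mu_{k'}\theta=\psi\circ\varphi^{-1}=\mu_{k'}\theta'$, so E2 gives $w$ with $w\theta=w\theta'$.
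\end{proof}

\begin{remark}
Condition E0 is the reason for not using all the elements of $\ff{P}$. If $\cc{C}=\{0\to1\}$ and $\ff{P}=\ff{y}0$, there are two arrows from representables to $\ff{P}$. The pseudocolimit over their pseudoslice has two objects at $1$, while $\ff{P}1$ has only one.
\end{remark}

\subsection{Existence of 2-cofiltered pseudolimits}

\begin{theorem}\label{closure}
The 2-category $\Pro$ has all small 2-cofiltered pseudolimits, and $\ff{L}$ sends them to pseudocolimits in $\cc{A}$.
\end{theorem}

\begin{proof}
Let $\ff{X}:\cc{J}^{op}\to\Pro$ be a 2-functor, with $\cc{J}$ small and 2-filtered and $\ff{X}^j=(\ff{X}^j_i)_{i\in\cc{I}_j}$. Write $\ff{R}^j=\ff{yX}^j$, and write $\ff{P}^j,\ff{P}^u,\ff{P}^\alpha$ for the values of $\ff{LX}:\cc{J}\to\cc{A}$. We have pseudocolimits
$$
\sigma^j_i:\ff{R}^j_i\to\ff{P}^j\quad(i\in\cc{I}_j),\qquad\qquad\lambda_j:\ff{P}^j\to\ff{P}\quad(j\in\cc{J}),
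$$
the second of which defines $\ff{P}$. All of them are exhaustive by \ref{criterion}. Let $\cc{K}$ be the pseudoslice of the family
$$
\mu_{(i,j)}=\lambda_j\sigma^j_i:\ff{R}^j_i\to\ff{P}.
$$
It is non-empty, and there are two kinds of arrows out of an object $(i,j)$.

\emph{Outer arrows.} For $u:j\to j'$, E0 for $\sigma^{j'}$ gives $i'$ and $\ff{r}$ with $\ff{P}^u\sigma^j_i=\sigma^{j'}_{i'}\ff{r}$. Put
$$
\bar u=(\ff{r},\ \lambda_u\sigma^j_i):(i,j)\to(i',j').
$$

\emph{Inner arrows.} For $v:i\to i'$ in $\cc{I}_j$, put
$$
\bar v=(\ff{R}^j_v,\ \lambda_j\sigma^j_v):(i,j)\to(i',j).
$$

Directly from the definition of transport,
$$
\xi^{\bar u}=\xi^u,\qquad(\lambda_j\zeta)^{\bar v}=\lambda_j(\zeta^v),
$$
where the transports on the right are those of $\lambda$ and of $\sigma^j$. We now check the hypotheses of Lemma \ref{recognize}.

F0. Given two objects, F0 in $\cc{J}$ provides outer arrows to two objects with the same second index $j$. Then F0 in $\cc{I}_j$ provides inner arrows to a common object.

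E0. An arrow $\ff{S}\to\ff{P}$ is $\lambda_j\ff{x}$ for exactly one $(j,\ff{x})$, and $\ff{x}$ is $\sigma^j_i\ff{a}$ for exactly one $(i,\ff{a})$.

E1. Let $\xi:\lambda_j\sigma^j_i\ff{a}\Rightarrow\lambda_j\sigma^j_i\ff{b}$. By E1 for $\lambda$ there is $u:j\to j'$ with $\xi^u=\lambda_{j'}\zeta$, where $\zeta:\sigma^{j'}_{i'}\ff{ra}\Rightarrow\sigma^{j'}_{i'}\ff{rb}$ and $i',\ff{r}$ are those of $\bar u$. By E1 for $\sigma^{j'}$ there is $v:i'\to i''$ with $\zeta^v=\sigma^{j'}_{i''}\theta$. Hence $\xi^{\bar v\bar u}=\lambda_{j'}(\zeta^v)=\mu_{(i'',j')}\theta$.

E2. Let $\lambda_j\sigma^j_i\theta=\lambda_j\sigma^j_i\theta'$. By E2 for $\lambda$ there is $u:j\to j'$ with $\ff{P}^u\sigma^j_i\theta=\ff{P}^u\sigma^j_i\theta'$, that is, $\sigma^{j'}_{i'}\ff{r}\theta=\sigma^{j'}_{i'}\ff{r}\theta'$. By E2 for $\sigma^{j'}$ there is $v$ with $\ff{R}^{j'}_v\ff{r}\theta=\ff{R}^{j'}_v\ff{r}\theta'$. This says $\ff{R}_{\bar v\bar u}\theta=\ff{R}_{\bar v\bar u}\theta'$.

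Lemma \ref{recognize} gives a 2-pro-object $\ff{Z}$ with $\ff{LZ}\cong\ff{P}$. Through this isomorphism $\lambda$ is the image under $\ff{L}$ of a pseudocone for $\ff{X}$ with vertex $\ff{Z}$, which is a pseudolimit by \ref{reflect}. Every other pseudolimit of $\ff{X}$ is isomorphic to it.
\end{proof}

The rest of this subsection recovers the formula of \cite[2.3.1--2.3.3]{DD} and is not used afterwards. Read in $\cc{A}$, with the notation above, the index 2-category $\cc{K}_{\ff{X}}$ of that formula has the same objects as $\cc{K}$, and:
\begin{itemize}
\item arrows $(u,\ff{r},\varphi):(i,j)\to(i',j')$, with $u:j\to j'$, $\ff{r}:\ff{R}^j_i\to\ff{R}^{j'}_{i'}$ and $\varphi:\ff{P}^u\sigma^j_i\Rightarrow\sigma^{j'}_{i'}\ff{r}$ invertible;
\item 2-cells $(\alpha,\theta):(u,\ff{r},\varphi)\Rightarrow(w,\ff{s},\psi)$, with $\alpha:u\Rightarrow w$, $\theta:\ff{r}\Rightarrow\ff{s}$ and $\sigma^{j'}_{i'}\theta\circ\varphi=\psi\circ\ff{P}^\alpha\sigma^j_i$.
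\end{itemize}
Arrows compose by $(u',\ff{r}',\varphi')(u,\ff{r},\varphi)=(u'u,\ \ff{r}'\ff{r},\ \varphi'\ff{r}\circ\ff{P}^{u'}\varphi)$, and 2-cells componentwise. Let $\widetilde{\ff{X}}:\cc{K}_{\ff{X}}^{op}\to\cc{C}$ send $(i,j)$, $(u,\ff{r},\varphi)$, $(\alpha,\theta)$ to $\ff{X}^j_i$, $\ff{r}$, $\theta$, using \ref{yoneda}.

\begin{proposition}\label{explicit}
The 2-category $\cc{K}_{\ff{X}}$ is 2-filtered, and $\widetilde{\ff{X}}$ is a pseudolimit of $\ff{X}$.
\end{proposition}

\begin{proof}
The formulas
$$
\ff{T}(u,\ff{r},\varphi)=(\ff{r},\ \lambda_{j'}\varphi\circ\lambda_u\sigma^j_i),\qquad\ff{T}(\alpha,\theta)=\theta
$$
define a 2-functor $\ff{T}:\cc{K}_{\ff{X}}\to\cc{K}$ which is the identity on objects. Indeed, the three pseudocone equations of $\lambda$ show in turn that $\ff{T}$ preserves identities, that it preserves composites (with the interchange law), and that it is defined on 2-cells. We have $\ff{y}\widetilde{\ff{X}}=\ff{RT}$.

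The outer and inner arrows are the images of $(u,\ff{r},id)$ and $(id,\ff{R}^j_v,\sigma^j_v)$, which we call by the same names. The proof of \ref{closure} used only composites of these arrows. It therefore shows that $\cc{K}_{\ff{X}}$ satisfies F0 and that the pseudocone $\mu\ff{T}$ is exhaustive.

F1. Let $(u,\ff{r},\varphi),(w,\ff{s},\psi):(i,j)\to(i',j')$. After composing with an outer arrow we may assume, by F1 in $\cc{J}$, that there is an invertible $\alpha:u\Rightarrow w$. Lemma \ref{invertible} for $\sigma^{j'}$ gives $v:i'\to i''$ and an invertible $\theta$ with $(\psi\circ\ff{P}^\alpha\sigma^j_i\circ\varphi^{-1})^v=\sigma^{j'}_{i''}\theta$. This says that $(\alpha,\theta)$ is an invertible 2-cell between the composites of the given arrows with the inner arrow of $v$.

F2. Let $(\alpha,\theta)$ and $(\alpha',\theta')$ be parallel. After composing with an outer arrow we may assume $\alpha=\alpha'$, by F2 in $\cc{J}$. Then $\sigma^{j'}_{i'}\theta=\sigma^{j'}_{i'}\theta'$, and E2 for $\sigma^{j'}$ gives an inner arrow which makes the two 2-cells equal.

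Now \ref{criterion} gives $\ff{L}\widetilde{\ff{X}}\cong\ff{P}$, and we conclude as in \ref{closure}.
\end{proof}

\subsection{The universal property}

We write $\Hom(\Pro,\cc{E})_+$ for the full sub-2-category on the 2-functors which preserve small 2-cofiltered pseudolimits.

\begin{theorem}\label{universal}
Let $\cc{E}$ be a 2-category with small 2-cofiltered pseudolimits. Then
$$
c^*:\Hom(\Pro,\cc{E})_+\longrightarrow\Hom(\cc{C},\cc{E})
$$
is a 2-equivalence: there is a 2-functor in the opposite direction such that both composites are 2-naturally isomorphic to identities.
\end{theorem}

\begin{proof}
Let $\ff{F}:\cc{C}\to\cc{E}$ be a 2-functor and $\ff{X}=(\ff{X}_i)_{i\in\cc{I}}$ a 2-pro-object, and put $\widehat{\ff{F}}\ff{X}=\Lim{i\in\cc{I}^{op}}\ff{FX}_i$. By \ref{yoneda}, the category of pseudocones for $\ff{yX}$ with vertex $\cc{E}(\ff{E},\ff{F}-)$ is isomorphic to that of pseudocones from $\ff{E}$ to the diagram $\ff{FX}$. Therefore
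\begin{equation}\label{extension}
\cc{E}(\ff{E},\widehat{\ff{F}}\ff{X})\cong\cc{A}\bigl(\ff{LX},\ \cc{E}(\ff{E},\ff{F}-)\bigr),
\end{equation}
2-naturally in $\ff{E}$. By \ref{parameters}, $\widehat{\ff{F}}\ff{X}$ is a 2-functor of $(\ff{F},\ff{X})$ in such a way that \eqref{extension} is 2-natural in all three variables.

By Theorem \ref{closure}, the right-hand side of \eqref{extension} preserves small 2-cofiltered pseudolimits in the variable $\ff{X}$. As this holds for every $\ff{E}$, the 2-functor $\widehat{\ff{F}}$ preserves them. We obtain a 2-functor
$$
\widehat{(-)}:\Hom(\cc{C},\cc{E})\longrightarrow\Hom(\Pro,\cc{E})_+ .
$$
For $\ff{X}=c\ff{C}$, the right-hand side of \eqref{extension} is isomorphic to $\cc{E}(\ff{E},\ff{FC})$ by \ref{yoneda}. Hence $\widehat{\ff{F}}c\cong\ff{F}$, 2-naturally in $\ff{F}$.

Now let $\ff{G}\in\Hom(\Pro,\cc{E})_+$. By \ref{yoneda} we have $\ff{LX}\cong\Pro(\ff{X},c-)$. Sending $\ff{g}:\ff{E}\to\ff{GX}$ to the transformation $\ff{x}\mapsto(\ff{Gx})\ff{g}$, and likewise for 2-cells, defines functors
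$$
\cc{E}(\ff{E},\ff{GX})\longrightarrow\cc{A}\bigl(\ff{LX},\ \cc{E}(\ff{E},\ff{G}c-)\bigr)\cong\cc{E}(\ff{E},\widehat{\ff{G}c}\,\ff{X})
$$
which are 2-natural in $\ff{E}$, $\ff{X}$ and $\ff{G}$. By \ref{parameters} they come from a 2-natural transformation $\eta:\ff{G}\to\widehat{\ff{G}c}$, itself 2-natural in $\ff{G}$.

For $\ff{X}=c\ff{C}$ the first functor displayed is the inverse of the Yoneda isomorphism, so $\eta_{c\ff{C}}$ is invertible. An arbitrary $\ff{X}$ is the pseudolimit of the $c\ff{X}_i$ by \ref{reflect}, and both $\ff{G}$ and $\widehat{\ff{G}c}$ preserve this pseudolimit. By 2-naturality, $\eta_{\ff{X}}$ is the arrow between pseudolimits induced by the isomorphism of diagrams $(\eta_{c\ff{X}_i})_i$, so it is invertible. Thus $\widehat{(-)}$ is a quasi-inverse of $c^*$.
\end{proof}

\end{document}
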